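\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\node}{\mathsf{t}}
\newcommand{\tree}{\mathsf{T}}
\newcommand{\IPW}{\mathtt{IPW}}
\newcommand{\DIM}{\mathtt{DIM}}
\newcommand{\SSE}{\mathtt{SSE}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\op}{o_{\mathbb{P}}}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Accuracy Limits of Causal Trees via Brownian Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal trees estimate heterogeneous treatment effects by greedy recursive partitioning. Cattaneo, Klusowski and Yu proved that their uniform error can decay more slowly than every power of the sample size, even in a randomized experiment with a constant effect. We give a short proof of their theorem, covering all three splitting rules, both sample splitting schemes, and any fixed number of covariates. The original argument combines high-dimensional central limit theorems, Gaussian comparison and correlation inequalities, and extreme value limits. Ours uses none of these. Its main step is a union bound over rescaled copies of one range of split sizes, which shows that this range contains the root split with probability bounded away from zero. The resulting constants are explicit and do not depend on the number of covariates.
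\end{abstract}

\section{Introduction}

Causal trees run the CART algorithm \citep{breiman} with a criterion aimed at treatment effect heterogeneity, and then estimate one effect in each leaf \citep{athey}. \citet{cky}, henceforth CKY, showed that this procedure can be inaccurate in the uniform norm in the most favorable setting. When the effect is constant and $b\in(0,1)$ is fixed, the largest error over the covariate space is at least of order $n^{-b/2}$ with probability at least a multiple of $b$. The cause is that the root split may create a child with at most $n^b$ observations.

Most of the work lies in proving that such a split occurs. CKY do this by deriving extreme value limits for the split criterion, jointly over the covariates. This paper shows that the distribution of the maximum never has to be computed.

The idea is as follows. Along one covariate, the square root of the criterion for cutting off $k$ observations is close to $|W(k)|/\sqrt{k}$, where $W$ is a Brownian motion. Choose a level that this process exceeds somewhere on $[1,n]$ with a small fixed probability. The interval $[1,n]$ is covered by about $1/(\beta-\alpha)$ dilations of the window $[n^\alpha,n^\beta]$, and dilation does not change the law of the process. The window therefore exceeds the level with probability at least a multiple of $\beta-\alpha$. Meanwhile, with probability at least one half, no split along any covariate exceeds the level. The criterion on the window is determined by about $n^\beta$ observations, and these have almost no effect on splits along other covariates or on splits of much larger size. Deleting them from those competing splits makes the two events independent, so their probabilities multiply.

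\subsection{Contributions and Related Literature}

Our contribution is a new proof of Theorem~1 of CKY, which is contained in Theorem~\ref{thm:main} below. Besides the covering and deletion argument just described, it uses two short devices. A Cameron--Martin shift absorbs all approximation errors at once. A comparison between two maximizers handles the squared error rule, whether or not the treatment arms have equal variances. The deepest result cited is the scalar invariance principle of \citet{strassen}.

The tendency of CART to cut near the edge of a node was described by \citet{breiman} and studied further by \citet{ishwaran}. \citet{ckt} obtained the polynomial version for regression with one covariate, and CKY extended it to several covariates and to causal trees. \citet{xu} build on the CKY result to treat nonconstant regression functions with weak signal. Related maximizers appear in change-point analysis under the null hypothesis \citep{ferger}.

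Several ingredients are borrowed. From CKY we take the overall plan of finding a small root child and following its leaves, the reduction of the criteria to partial sums, and the comparison of two maxima with a common threshold. The union bound over rectangles for deep trees, and the use of order statistics and the Paley--Zygmund inequality for honest trees, are also theirs. Scale invariance of $W(t)/\sqrt t$ underlies the work of \citet{darling}. Leaving gaps between blocks to make their maxima independent is a standard technique of extreme value theory \citep{llr}. No result from these papers is used in the proof.

\subsection{Organization}

Section~\ref{sec:setup} defines the estimators and Section~\ref{sec:assumptions} the model. Section~\ref{sec:main} states the theorem, Section~\ref{sec:discussion} compares the two proofs, and Section~\ref{sec:conclusion} concludes. The Appendix contains the complete proof.

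\section{Setup}\label{sec:setup}

We observe a random sample $(y_i,d_i,\bx_i)$, $1\le i\le n$. Here $d_i\in\{0,1\}$ is the treatment, $y_i=y_i(d_i)$ is the observed potential outcome, and $\bx_i\in\mathbb R^p$ has support $\X$. The target is the conditional average treatment effect (CATE) $\tau(\bx)=\E[y_i(1)-y_i(0)\mid\bx_i=\bx]$. Write $\xi_d=\PP(d_i=d)$ and $\tilde y_i=y_i(d_i-\xi_1)/(\xi_0\xi_1)$.

\subsection{CATE Estimator}

For a cell $\node$ and a given sample, let $n(\node)$ be the number of observations in $\node$. Let $n_d(\node)$ be the number in arm $d$, and let $\bar y_d(\node)$ be their mean outcome.

\begin{definition}[CATE Estimators]
The inverse probability weighting and difference in means estimates on $\node$ are
\[
\hat\tau_{\IPW}(\node)=\frac1{n(\node)}\sum_{\bx_i\in\node}\tilde y_i,
\qquad
\hat\tau_{\DIM}(\node)=\bar y_1(\node)-\bar y_0(\node).
\]
An estimate with a zero denominator is set to zero. We also put $\hat\tau_{\SSE}(\node)=\hat\tau_{\DIM}(\node)$.
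\end{definition}

\subsection{Tree Construction}

A split divides a node $\node$ into children $\node_L$ and $\node_R$ by thresholding one covariate. For $\IPW$ it is \emph{valid} if each child contains an observation. For $\DIM$ and $\SSE$ it is valid if each child contains an observation from each arm.

\begin{definition}[Tree Construction]\label{def:tree}
The tree of type $l$ splits a node by maximizing, over valid splits,
\begin{align*}
&\frac{n(\node_L)n(\node_R)}{n(\node)}\big(\hat\tau_l(\node_L)-\hat\tau_l(\node_R)\big)^2
&&\text{if } l\in\{\IPW,\DIM\},\\
&\sum_{d=0}^1\frac{n_d(\node_L)n_d(\node_R)}{n_d(\node)}\big(\bar y_d(\node_L)-\bar y_d(\node_R)\big)^2
&&\text{if } l=\SSE.
\end{align*}
\end{definition}

The second expression is the decrease in the residual sum of squares when $y_i$ is regressed on $(1,d_i)$ separately in the two children. Maximizing it is therefore the SSE minimization rule of CKY. As in their results, the root is split whenever it has a valid split. Ties may be broken by any deterministic rule. Below the root, we use only that the splits are valid and are determined by the sample used to build the tree.

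\subsection{Sample Splitting}

\begin{definition}[Sample Splitting and Estimators]
With no sample splitting (NSS), the full sample builds the tree of type $l$ and computes the estimate of type $l$ in each leaf. The resulting function is $\hat\tau_l(\bx)$. With honesty (HON), the sample is divided into independent parts of sizes $n_\tree$ and $n_\tau$. The first part builds the tree and the second computes the leaf estimates. The resulting function is $\check\tau_l(\bx)$.
\end{definition}

\section{Assumptions}\label{sec:assumptions}

We work in the model of CKY, with $p$ fixed.

\begin{assumption}[Data Generating Process]\label{ass:dgp}
The vectors $(\bx_i,d_i,\varepsilon_i(0),\varepsilon_i(1))$ are i.i.d., and the following hold for $d=0,1$.
\begin{enumerate}
\item[(i)] The three objects $\bx_i$, $d_i$ and $(\varepsilon_i(0),\varepsilon_i(1))$ are independent, and $\xi_d>0$.
\item[(ii)] $y_i(d)=\mu_d+\varepsilon_i(d)$ for a constant $\mu_d$.
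\item[(iii)] The coordinates of $\bx_i$ are independent and have continuous distributions.
\item[(iv)] $\varepsilon_i(d)$ has mean zero, variance $\sigma_d^2>0$, and a finite moment generating function near zero.
\end{enumerate}
\end{assumption}

In particular, the CATE is the constant $\tau=\mu_1-\mu_0$.

\section{Main Results}\label{sec:main}

\begin{theorem}[Uniform Accuracy]\label{thm:main}
Let Assumption~\ref{ass:dgp} hold, let the tree have depth at most $K=K_n\ge1$, and fix $b\in(0,1)$ and $l\in\{\IPW,\DIM,\SSE\}$.
\begin{itemize}
\item \emph{No Sample Splitting.} If $l\in\{\DIM,\SSE\}$, suppose that $2^K\le n^{b/4}$ for all large $n$. Then
\[
\liminf_{n\to\infty}\PP\Big(\sup_{\bx\in\X}|\hat\tau_l(\bx)-\tau|\ge n^{-b/2}\sqrt{\log\log n}\Big)\ge\frac b{256}.
\]
\item \emph{Honesty.} Suppose that $\rho\le n_\tree/n_\tau\le\rho^{-1}$ for some $\rho\in(0,1)$. Then
\[
\liminf_{n\to\infty}\PP\Big(\sup_{\bx\in\X}|\check\tau_l(\bx)-\tau|\ge n^{-b/2}\sqrt{\log\log n}\Big)\ge C_\rho\, b,
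\]
where $C_\rho>0$ depends only on $\rho$ and the law of $(y_i(0),y_i(1),d_i)$.
\end{itemize}
\end{theorem}

The depth condition of CKY is $2^K\log^2n=o(n^{b/4}\sqrt{\log\log n})$, which implies ours. Theorem~\ref{thm:main} thus gives their Theorem~1 in full. In their notation, $C_1=C_3=1$, $C_2=1/256$ and $C_4=C_\rho$, and none of these depends on $p$.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the Original Proof}

To locate the root split, CKY approximate the criterion jointly over all covariates. This takes high-dimensional central limit theorems for rectangles and convex sets, concentration for random permutations, and Gaussian comparison. They then apply the Gaussian correlation inequality, a corrected Darling--Erd\H{o}s theorem, and an analogue of that theorem for weighted quadratic forms.

In our proof, each ordering of the sample is approximated separately. Orderings interact only through a union bound and one maximal inequality, and the level $u_n$ is an unspecified quantile. A single argument covers the three splitting rules.

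\subsection{Constants}

The price of the shorter argument is a worse numerical constant. For several special cases, the supplement of CKY gives the probability $b/e$, which we do not recover. We also do not revisit their upper bounds on integrated error.

The factor $\sqrt{\log\log n}$ plays no role in our proof. Since $b$ is arbitrary, it suffices to find a child with at most $n^c$ observations for some $c<b$. The gap between $c$ and $b$ then absorbs every logarithm, which is why the same factor appears for honest trees.

\section{Conclusion}\label{sec:conclusion}

The slow uniform convergence of causal trees follows from two properties of the root criterion under a constant effect. Its law is nearly invariant under rescaling of the split size, and splits of very different sizes depend mainly on different observations. These properties give every range $(n^a,n^c]$ of child sizes a probability at least proportional to $c-a$, and the lower bounds follow by examining the leaves of that child.

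\appendix

\section{Overview and Intermediate Results}

Assumption~\ref{ass:dgp} is in force throughout, and $l$ is fixed.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and abbreviate ``with probability tending to one'' to w.h.p. Powers of $n$ used as indices are rounded down. The letter $C$ denotes constants that do not depend on $n$. An error is \emph{uniformly} $\Op(f(k))$ if the supremum over $k$ of its norm divided by $f(k)$ is bounded in probability.

Define a score $Z_i\in\mathbb R^q$ and a vector $v\in\mathbb R^q$ by
\[
\begin{array}{lll}
\IPW\ (q=1): & Z_i=\tilde y_i-\tau, & v=1,\\[3pt]
\DIM\ (q=1): & Z_i=d_i\varepsilon_i(1)/\xi_1-(1-d_i)\varepsilon_i(0)/\xi_0, & v=1,\\[3pt]
\SSE\ (q=2): & Z_i=\big(d_i\varepsilon_i(1)/\sqrt{\xi_1},\ (1-d_i)\varepsilon_i(0)/\sqrt{\xi_0}\big)^\top,
& v=\big(\xi_1^{-1/2},-\xi_0^{-1/2}\big)^\top.
\end{array}
\]
The scores are i.i.d., centered, and independent of the covariates. Their covariance matrix is nonsingular, and $|v|\ge1$. The variable $v^\top Z_i$ is the same for $\DIM$ and $\SSE$.

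A \emph{direction} $\omega$ is one of the $2p$ orderings of the sample by increasing or decreasing values of a covariate. For $1\le k\le n/2$, the \emph{candidate} $(\omega,k)$ is the root split that separates the first $k$ observations in direction $\omega$ from the others. Every root split is such a candidate. Let $T_\omega(k)$ be the square root of its criterion in Definition~\ref{def:tree}, or $-\infty$ if it is invalid. Let $S_\omega(k)$ be the sum of the first $k$ scores in direction $\omega$, and put
\[
U_\omega(k)=S_\omega(k)/\sqrt k .
\]
We omit $\omega$ when only one direction is involved.

\subsection{Standard Tools}

Besides the law of the iterated logarithm, Kolmogorov's maximal inequality and the reflection principle, we use four classical facts.

\begin{enumerate}
\item[(F1)] \citep{strassen} Let $\zeta_i$ be i.i.d.\ real variables with mean zero, variance $\sigma^2$ and finite fourth moment. On an enlarged probability space there is a standard Brownian motion $W$ with $\sum_{i\le k}\zeta_i=\sigma W(k)+O(k^{1/3})$ almost surely.
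\item[(F2)] \citep{cameron} Let $W$ be a Brownian motion in $\mathbb R^q$ with a fixed nonsingular covariance. If $h_n$ is deterministic and absolutely continuous, $h_n(0)=0$, and $\int_0^\infty|h_n'|^2\to0$, then the total variation distance between the laws of $W+h_n$ and $W$ tends to zero. Indeed, the likelihood ratio is distributed as $\exp(s_nN-s_n^2/2)$, with $N$ standard normal and $s_n\to0$.
\item[(F3)] \citep{hajek} For independent centered real variables $\zeta_i$ and $\eta>0$,
\[
\PP\Big(\max_{k\le n}k^{-1/2}\Big|\sum_{i\le k}\zeta_i\Big|>\eta\Big)\le\eta^{-2}\sum_{i\le n}\frac{\E\zeta_i^2}{i}.
\]
\item[(F4)] (Paley--Zygmund) If $0<\E\zeta^4\le\kappa(\E\zeta^2)^2<\infty$, then $\PP(\zeta^2\ge\tfrac12\E\zeta^2)\ge1/(4\kappa)$.
\end{enumerate}

\subsection{Proof Strategy of Theorem~\ref{thm:main}}

The first lemma replaces each of the three criteria by the norm of a standardized random walk.

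\begin{lemma}[Random Walk Approximation]\label{lem:approx}
Fix a direction. For each $a>0$, w.h.p.\ all candidates with $n^a\le k\le n/2$ are valid. Moreover, on an enlarged probability space there is a Brownian motion $W$ in $\mathbb R^q$ with covariance $\operatorname{Cov}(Z_i)$ such that, with $G(t)=W(t)/\sqrt t$,
\begin{align}
T(k)&=|U(k)|+\Op\big(k^{-1/6}+(k/n)^{1/6}\big)&&\text{uniformly over valid }k\le n/2,\label{eq:T}\\
U(\lfloor t\rfloor)&=G(t)+\Op(t^{-1/6})&&\text{uniformly over }1\le t\le n.\label{eq:G}
\end{align}
\end{lemma}

The second lemma provides a level that the whole walk usually stays below, but that a given window exceeds with probability bounded away from zero. Both statements hold with a margin $r$ that dominates the errors above.

\begin{lemma}[Threshold]\label{lem:threshold}
Fix $0<\alpha<\beta<1$ and $\gamma\in(0,1/6]$. There are deterministic sequences $u_n$ and $\lambda_n\to\infty$ such that, with $r(t)=\lambda_n\big(t^{-\gamma}+(t/n)^\gamma\big)$, in every direction
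\begin{align}
\PP\Big(\max_{1\le k\le n}\big(|U(k)|+2r(k)\big)>u_n\Big)&\le\frac1{4p}+o(1),\label{eq:upper}\\
\PP\Big(\max_{n^\alpha\le k\le n^\beta}\big(|U(k)|-2r(k)\big)>u_n\Big)&\ge\frac{\beta-\alpha}{128p}-o(1).\label{eq:lower}
\end{align}
\end{lemma}

Deleting one block of observations then turns these two bounds into a statement about the root split.

\begin{proposition}[Imbalanced Splits]\label{prop:split}
For $0<a<c<1$, the smaller child of the root contains a number of observations in $(n^a,n^c]$ with probability at least $(c-a)/128-o(1)$.
\end{proposition}

Without sample splitting, we also need the treatment effect error on this child to be large. This is not automatic for $\SSE$, because the errors of the two arms could cancel in $v^\top S(k)$.

\begin{lemma}[Contrast at the Maximizer]\label{lem:contrast}
Fix a direction and $0<a<c<1$. W.h.p., every maximizer $\hat k$ of $T$ over $n^a<k\le n^c$ satisfies $|v^\top U(\hat k)|\ge1/\log n$.
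\end{lemma}

Theorem~\ref{thm:main} follows by adding up the leaves of the small child for NSS, and by selecting its most probable leaf for HON.

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:approx}}

The ordering depends only on the covariates. The reordered treatments and errors are therefore i.i.d., and we extend them to an infinite i.i.d.\ sequence. The law of this sequence does not depend on $n$, so an almost sure $O(\cdot)$ bound for it is a uniform $\Op(\cdot)$ bound.

Let $N_d(k)$ be the number of observations from arm $d$ among the first $k$, and let $H_d(k)$ be the sum of their errors $\varepsilon_i(d)$. By the law of the iterated logarithm, almost surely $N_d(k)=\xi_dk+O(k^{3/5})$ and $H_d(k)=O(k^{3/5})$. Hence, over those $k$ with $N_d(k)\ge1$,
\begin{equation}\label{eq:ratios}
\frac{\sqrt k\,H_d(k)}{N_d(k)}=\frac{H_d(k)}{\xi_d\sqrt k}+O(k^{-3/10}),
\qquad
\frac{H_d(k)}{\sqrt{N_d(k)}}=\frac{H_d(k)}{\sqrt{\xi_dk}}+O(k^{-3/10}).
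\end{equation}
W.h.p.\ the first $n^a$ observations include both arms, and the last $\lceil n/2\rceil$ include at least $\xi_dn/4$ from arm $d$. This proves the claim about validity.

\emph{Proof of \eqref{eq:T}.} For valid $k$, the number $T(k)$ is the norm of a vector in $\mathbb R^q$ whose coordinates have the form
\[
\sqrt{w(1-\theta)}\,(e-e').
\]
For $\IPW$ and $\DIM$, $w=k$, $\theta=k/n$, and $e,e'$ are the errors $\hat\tau_l-\tau$ on the small and the large child. For the $\SSE$ coordinate of arm $d$, $w=N_d(k)$, $\theta=N_d(k)/N_d(n)$, and $e,e'$ are the mean errors of arm $d$ on the two children. In each case the following hold uniformly.
\begin{itemize}
\item $\sqrt w\,e$ is the corresponding coordinate of $U(k)$, up to $\Op(k^{-3/10})$. This is exact for $\IPW$ and follows from \eqref{eq:ratios} otherwise.
\item $w\le k$ and $\theta=\Op(k/n)$.
\item $e'=\Op(n^{-1/2})$ and $|S(k)|=\Op(\sqrt n)$. This follows from Kolmogorov's inequality and the arm counts just given.
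\end{itemize}
Consequently $\sqrt w\,|e'|$ and $\theta\sqrt w\,|e|$ are both uniformly $\Op(\sqrt{k/n})$. Since $|1-\sqrt{1-\theta}|\le\theta$, the vector differs from $U(k)$ by $\Op(k^{-3/10}+\sqrt{k/n})$, which gives \eqref{eq:T}.

\emph{Proof of \eqref{eq:G}.} By the reflection principle and the Borel--Cantelli lemma, a Brownian motion almost surely moves by $O(t^{1/3})$ within time $O(t^{3/5})$ of $t$. It therefore suffices to construct $W$ with $S(k)=W(k)+O(k^{1/3})$ almost surely. For $q=1$ this is (F1).

For $\SSE$, the errors of the successive treated observations and those of the successive control observations form two independent i.i.d.\ sequences. Applying (F1) to each gives independent standard Brownian motions $W_0,W_1$ with
\[
H_d(k)=\sigma_dW_d(N_d(k))+O(k^{1/3})=\sigma_dW_d(\xi_dk)+O(k^{1/3}).
\]
Take $W(t)$ to have coordinates $\sigma_dW_d(\xi_dt)/\sqrt{\xi_d}$, $d=1,0$. \qed

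\subsection{Proof of Lemma~\ref{lem:threshold}}

Let $M_n=\max_{1\le t\le n}|G(t)|$, and choose a quantile $u_n$ with
\[
\PP(M_n>u_n)\le\frac1{16p}\le\PP(M_n\ge u_n).
\]
The law of the iterated logarithm gives $M_n\to\infty$ almost surely, so $u_n\to\infty$. Put $m=\min\{u_n,\log n\}$ and $\lambda_n=m^{\gamma/2}$.

\emph{Step 1: The margin costs a factor of four.} We claim that, for compact intervals $I\subseteq[m,n/m]$,
\begin{equation}\label{eq:shift}
\PP\Big(\max_I(|G|+5r)\ge u_n\Big)\le4\,\PP\Big(\max_I(|G|-5r)>u_n\Big)+o(1).
\end{equation}
Let $\mathcal E$ consist of the standard basis vectors of $\mathbb R^q$ and their negatives, so that $\mathcal E$ has at most four elements. For each $z\in\mathbb R^q$, some $e\in\mathcal E$ has $e^\top z\ge|z|/\sqrt2$, and then $|z+se|\ge|z|+s/\sqrt2$ for all $s\ge0$. Since $15/\sqrt2>10$, the event on the left of \eqref{eq:shift} implies
\[
\max_I\big(|G+15re|-5r\big)>u_n\quad\text{for some }e\in\mathcal E.
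\]
Define $h(t)=15\sqrt t\,r(t)$ on $[m,n/m]$. Extend $h$ linearly to $h(0)=0$, and keep it constant after $n/m$. Replacing $W$ by $W+he$ replaces $G$ by $G+15re$ on $I$. On $(m,n/m)$ we have $|h'(t)|\le15r(t)/\sqrt t$, so
\[
\int_0^\infty|h'|^2\le225\Big(r(m)^2+\int_m^{n/m}\frac{r(t)^2}t\,dt\Big)
\le C\lambda_n^2m^{-2\gamma}=Cm^{-\gamma}\to0.
\]
Now (F2) and a union bound over $\mathcal E$ give \eqref{eq:shift}.

\emph{Step 2: The whole range.} By scaling, the maxima of $|G|$ over $[1,m]$ and $[n/m,n]$ have the same law. The first is at most $\max_{t\le m}|W(t)|=\Op(\sqrt m)$. Also $r\le2\lambda_n$. The maximum of $|G|+5r$ over these two intervals is therefore $\op(u_n)$. Applying \eqref{eq:shift} to $I=[m,n/m]$ gives
\[
\PP\Big(\max_{[1,n]}(|G|+5r)\ge u_n\Big)\le4\,\PP(M_n>u_n)+o(1)\le\frac1{4p}+o(1).
\]

\emph{Step 3: The window.} Let $I=[n^\alpha,n^\beta]$. For large $n$, the interval $[1,n]$ is covered by at most $2/(\beta-\alpha)$ dilations of $I$. By scaling, the maximum of $|G|$ has the same law on each of them. A union bound gives
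\[
\frac1{16p}\le\PP(M_n\ge u_n)\le\frac2{\beta-\alpha}\,\PP\Big(\max_I|G|\ge u_n\Big).
\]
Together with \eqref{eq:shift}, this yields
\[
\PP\Big(\max_I(|G|-5r)>u_n\Big)\ge\frac{\beta-\alpha}{128p}-o(1).
\]

Finally, \eqref{eq:G} shows that w.h.p.\ $|U(\lfloor t\rfloor)-G(t)|\le r(t)$ for all $t\in[1,n]$, and we have $r(\lfloor t\rfloor)\le2r(t)$. Steps 2 and 3 therefore imply \eqref{eq:upper} and \eqref{eq:lower}. \qed

\subsection{Proof of Proposition~\ref{prop:split}}

Fix $a<\alpha<\beta<c$, and apply Lemma~\ref{lem:threshold} with $\gamma=\min\{\alpha-a,c-\beta\}/6$. Fix a direction $\omega$. The candidates $(\omega,k)$ with $n^a<k\le n^c$ are the \emph{targets}, and all other candidates are \emph{rivals}. Let $B$ be the set of observations at positions $n^a<k\le n^\beta$ in direction $\omega$. Write $S^B_{\omega'}(k)$ for the part of the sum $S_{\omega'}(k)$ that comes from $B$.

\emph{Step 1: The block $B$ determines the window and barely affects the rivals.} We claim that
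\begin{equation}\label{eq:block}
\max_{n^\alpha\le k\le n^\beta}\frac{|S_\omega(k)-S^B_\omega(k)|}{\sqrt k}=\op(n^{-\gamma}),
\qquad
\max_{\text{rivals }(\omega',k)}\frac{|S^B_{\omega'}(k)|}{\sqrt k}=\op(n^{-\gamma}).
\end{equation}
The first maximum equals $|S_\omega(n^a)|/\sqrt{n^\alpha}=\Op(n^{(a-\alpha)/2})$. For the second there are three cases.
\begin{itemize}
\item Suppose $\omega'=\omega$. Then $S^B_\omega(k)=0$ for $k\le n^a$. For $k>n^c$ it is the sum over all of $B$, so the ratio is uniformly $\Op(n^{(\beta-c)/2})$.
\item Suppose $\omega'$ is the reverse of $\omega$. Then $S^B_{\omega'}(k)=0$ for all $k\le n/2$ once $n^\beta<n/2$.
\item Suppose $\omega'$ uses another covariate. Given $B$, the position $\pi(i)$ of each $i\in B$ in direction $\omega'$ is uniform on $\{1,\dots,n\}$. Apply (F3) to each coordinate, conditionally on the covariates, and take expectations:
\[
\PP\Big(\max_k\frac{|S^B_{\omega'}(k)|}{\sqrt k}>\eta\Big)
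\le\frac C{\eta^2}\,\E\sum_{i\in B}\frac1{\pi(i)}
\le\frac{Cn^{\beta-1}\log n}{\eta^2}.
\]
\end{itemize}
By the choice of $\gamma$, these bounds prove \eqref{eq:block}.

\emph{Step 2: Independence.} Define
\[
A=\max_{n^\alpha\le k\le n^\beta}\Big(\frac{|S^B_\omega(k)|}{\sqrt k}-r(k)\Big),
\qquad
V=\max_{\text{rivals }(\omega',k)}\Big(\frac{|S_{\omega'}(k)-S^B_{\omega'}(k)|}{\sqrt k}+r(k)\Big).
\]
Given the covariates, $A$ depends only on the scores in $B$, and $V$ only on the other scores. The conditional law of $A$ does not depend on the covariates. Hence $A$ and $V$ are independent.

Since $\lambda_n\to\infty$, w.h.p.\ each error in \eqref{eq:T} and \eqref{eq:block} is at most $r(k)/2$, and all targets are valid. On this event,
\begin{gather*}
\max_{n^\alpha\le k\le n^\beta}\big(|U_\omega(k)|-2r(k)\big)\le A\le\max_{\text{targets}}T,\\
\max_{\text{rivals}}T\le V\le\max_{\omega'}\max_{k\le n}\big(|U_{\omega'}(k)|+2r(k)\big).
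\end{gather*}
By \eqref{eq:lower}, $\PP(A>u_n)\ge(\beta-\alpha)/(128p)-o(1)$. By \eqref{eq:upper} and a union bound over the $2p$ directions, $\PP(V\le u_n)\ge1/2-o(1)$. Therefore
\[
\PP\Big(\max_{\text{targets}}T>\max_{\text{rivals}}T\Big)
\ge\PP(A>u_n)\,\PP(V\le u_n)-o(1)\ge\frac{\beta-\alpha}{256p}-o(1).
\]
The events on the left are disjoint for the $2p$ choices of $\omega$, and on each of them the smaller child has size in $(n^a,n^c]$. Sum over $\omega$, take the lower limit in $n$, and let $\alpha\downarrow a$ and $\beta\uparrow c$. \qed

\subsection{Proof of Lemma~\ref{lem:contrast}}

Let $\delta=\min\{a,1-c\}/6$. By Lemma~\ref{lem:approx}, uniformly over $n^a<k\le n^c$,
\[
T(k)=|G(k)|+\Op(n^{-\delta}),\qquad U(k)=G(k)+\Op(n^{-\delta}).
\]
Write $G=(X,Y)$ in an orthonormal basis whose first vector is $v/|v|$, with $Y=0$ if $q=1$. Let $k^*$ be the first maximizer of $|Y(k)|$ over this range.

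The covariance of $W$ is nonsingular. Hence $X$ is the sum of a constant multiple of $Y$ and a process independent of $Y$, whose marginals are normal with a fixed positive variance. As $k^*$ is determined by $Y$, the variable $X(k^*)$ has a density bounded independently of $n$. Thus $|X(k^*)|\ge3/\log n$ w.h.p.

Since $T(\hat k)\ge T(k^*)$, we have $|G(\hat k)|\ge|G(k^*)|-\Op(n^{-\delta})$. A union bound gives $\max_{k\le n}|G(k)|=\Op(\sqrt{\log n})$, so
\[
X(\hat k)^2+Y(\hat k)^2\ge X(k^*)^2+Y(k^*)^2-\Op\big(n^{-\delta}\sqrt{\log n}\big).
\]
But $Y(\hat k)^2\le Y(k^*)^2$, so w.h.p.\ $|X(\hat k)|\ge2/\log n$. The claim follows because $|v|\ge1$ and $v^\top U(\hat k)=|v|X(\hat k)+\Op(n^{-\delta})$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{No Sample Splitting}

We first express the error on each leaf $\node$ as an average of scores:
\begin{equation}\label{eq:leaf}
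n(\node)\big(\hat\tau_l(\node)-\tau\big)=\sum_{\bx_i\in\node}v^\top Z_i+R(\node).
\end{equation}
For $\IPW$ this holds with $R(\node)=0$. For $\DIM$ and $\SSE$, we show that w.h.p.\ $|R(\node)|\le C\log^4n$ for all leaves.

Let $H_d(\node)$ be the sum of the errors of arm $d$ in $\node$. Condition on the covariates. Rectangles cut out at most $n^{2p}$ nonempty subsets of the sample. For each subset, $H_d(\node)$ and $n_d(\node)-\xi_dn(\node)$ are centered i.i.d.\ sums. After division by $\sqrt{n(\node)}$, their moment generating functions are uniformly bounded near zero. Markov's inequality and a union bound show that w.h.p.
\[
|H_d(\node)|\le L\sqrt{n(\node)},\qquad|n_d(\node)-\xi_dn(\node)|\le L\sqrt{n(\node)}
\]
for all rectangles and both arms, where $L=C\log n$.

A leaf has $n_d(\node)\ge1$ by validity. The second bound shows that either $n_d(\node)\ge\xi_dn(\node)/2$ or $n(\node)\le4L^2/\xi_d^2$. In both cases $n(\node)/n_d(\node)\le CL^2$. Hence
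\[
\Big|\frac{n(\node)H_d(\node)}{n_d(\node)}-\frac{H_d(\node)}{\xi_d}\Big|
=\frac{|H_d(\node)|\,|n_d(\node)-\xi_dn(\node)|}{\xi_d\,n_d(\node)}\le CL^4,
\]
and adding the two arms proves the bound on $R(\node)$.

Now fix $b/2<a<c<b$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:contrast}, applied in all $2p$ directions, with probability at least $(c-a)/128-o(1)$ the root split is a candidate $(\omega,k)$ with
\[
n^a<k\le n^c,\qquad|v^\top S_\omega(k)|\ge\sqrt k/\log n.
\]
Sum \eqref{eq:leaf} over the leaves inside the small child, of which there are at most $2^K$. The remainders total zero for $\IPW$, and otherwise at most $Cn^{b/4}\log^4n$ in absolute value. This is $o(\sqrt k/\log n)$ because $a>b/2$. For large $n$ we obtain
\[
\sup_{\bx\in\X}|\hat\tau_l(\bx)-\tau|\ge\frac1k\cdot\frac{\sqrt k}{2\log n}
\ge\frac{n^{-c/2}}{2\log n}\ge n^{-b/2}\sqrt{\log\log n}.
\]
Taking the lower limit in $n$ and then letting $a\downarrow b/2$ and $c\uparrow b$ gives the bound $b/256$.

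\subsubsection*{Honesty}

Apply Proposition~\ref{prop:split} to the construction sample with $a=b/4$ and $c=b/2$. With probability at least $b/512-o(1)$, the smaller root child contains $k\in(n_\tree^{b/4},n_\tree^{b/2}]$ construction observations. Its probability under the law of $\bx_i$ lies between the $k$th and $(k+1)$th order statistics of $n_\tree$ uniform variables, namely the probability integral transforms of the splitting covariate in the chosen direction.

These order statistics are jointly distributed as $\Gamma_k/\Gamma_{n_\tree+1}$, where $\Gamma_k$ is a sum of $k$ standard exponential variables. By the strong law of large numbers, w.h.p.\ both lie in $[k/(2n_\tree),2k/n_\tree]$ for all $k$ in this range and all directions. The child has at most $k$ leaves, so its most probable leaf $\node^*$ has probability between $1/(2n_\tree)$ and $2n_\tree^{b/2-1}$.

Condition on such a construction sample, and let $N$ be the number of estimation observations in $\node^*$. Its mean is at most $2n^{b/2}/\rho$, so $N\le n^{3b/4}$ w.h.p.\ by Markov's inequality. Divide the estimation sample into two parts, each of size at least $\rho n_\tree/3$. The first part has a treated observation in $\node^*$ and the second has a control observation in $\node^*$ with probability at least
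\[
\pi_\rho=\big(1-e^{-\rho\xi_1/6}\big)\big(1-e^{-\rho\xi_0/6}\big).
\]
Hence, with probability at least $\pi_\rho-o(1)$, the leaf contains both arms and $N\le n^{3b/4}$.

Let $\sigma^2>0$ be the smallest variance among $\varepsilon_i(0)$, $\varepsilon_i(1)$ and $\tilde y_i-\tau$. Let $\kappa\ge3$ be an upper bound on their three kurtoses. Condition further on the estimation covariates, and for $\DIM$ and $\SSE$ also on the estimation treatments. The error $\zeta$ on $\node^*$ is then a sum of independent centered terms with kurtosis at most $\kappa$, provided $N\ge1$ for $\IPW$ and both arms are present otherwise. Its variance is at least $\sigma^2/N$. Expanding the fourth power gives $\E\zeta^4\le\kappa(\E\zeta^2)^2$.

By (F4), $|\zeta|\ge\sigma/\sqrt{2N}$ with conditional probability at least $1/(4\kappa)$. When $N\le n^{3b/4}$ and $n$ is large, $\sigma/\sqrt{2N}\ge n^{-b/2}\sqrt{\log\log n}$. Multiplying the three probabilities proves the claim with $C_\rho=\pi_\rho/(2048\kappa)$. \qed

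\end{document}
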